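# A short proof of the Bazlov–Berenstein theorem on the covering Cherednik algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazlov and Berenstein proved that the covering Cherednik algebra of $S_n$ is a braided double over $\mathbb C[z]/(z^2-1)$, and that it maps to the cocycle extension of a braided Heisenberg double. We derive both assertions from one elementary commutator identity. The proof uses no deformation theory, no diamond lemma and no previously known property of Cherednik algebras or Dunkl elements. It never separates the cases $z=1$ and $z=-1$.

## 1. Previous proofs and what is new

The paper [BB] culminates in its Theorem 10.8 (numbers refer to the arXiv version). That theorem says that the covering Cherednik algebra $\widetilde H_{0,c}$ is an extension of the rational Cherednik algebra $H_{0,c}$ by Schur's cocycle. It has two parts: a Poincaré–Birkhoff–Witt (PBW) basis, and a morphism $\widetilde f$ to a twisted Heisenberg double.

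**The PBW basis** is due to Khongsap and Wang [KW, §7.4]. They combine the Etingof–Ginzburg PBW theorem [EG] at $z=1$ with Wang's spin PBW theorem [W] at $z=-1$. The spin theorem is transferred from a Hecke–Clifford algebra, where it is proved by adapting the Koszul deformation argument of [EG]. There is also a general PBW criterion for cocycle-twisted algebras, proved by the diamond lemma [N, §2]. These works do not treat $\widetilde f$.

**The full theorem** has, to my knowledge, only the proof in [BB]. That proof uses:

1. the commutativity of the Fomin–Kirillov Dunkl elements [FK];
2. the anticommutativity of Majid's flat connections [M];
3. Vendramin's cocycle computation [V] and a twisting theorem for Nichols algebras, to glue 1 and 2 together;
4. an isomorphism with a braided Weyl algebra crossed with $S_n$, to grade the Heisenberg double;
5. a flatness criterion for quadratic doubles over a ring;
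6. the kernel of $\widetilde f$ in degree one, together with the PBW theorem of [EG].

**What is new** is a proof of the full theorem that needs none of 1–6. Its core is Lemma 2, which shows that $x_ix_j-zx_jx_i$ commutes with the opposite generators because two terms cancel. Applied to one explicit module, this gives the basis. Applied in the Heisenberg double, it gives the morphism. The PBW theorems for $H_{0,c}$ and for Wang's spin algebra then follow by setting $z=\pm1$.

The only nonelementary result quoted is the triangular decomposition of the untwisted Heisenberg double, which is needed to state the theorem. It holds for every finite-dimensional Yetter–Drinfeld module and involves neither cocycles nor Cherednik algebras.

**Credit for ideas.** Testing a relation by commuting it with the opposite generators is Etingof's method for the commutativity of Dunkl operators [EM, Theorem 2.15]. It is also the standard derivation test in a Nichols algebra. In [BB] this commutation is deduced last, whereas we prove it first. The divided-difference terms in Section 4 are Wang's spin Dunkl operators, which he derives from his PBW theorem. We add a leading term and use them to prove the PBW theorem. The Clifford model in Lemma 1 is classical, and the model (4) of a cocycle extension appears in [BB, §3.4].

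One defining relation in [BB] is misprinted by a factor $z$. We use the correct relation, which agrees with [W]. Section 6 shows that a correction is necessary.

## 2. Definitions and statement

Fix $n\ge2$ and $c\in\mathbb C$. Put $R=\mathbb C[z]/(z^2-1)$ and $s_{ij}=(i\,j)\in S_n$. Unadorned tensor products are over $\mathbb C$.

### Schur's group

The group $T=T_n$ is generated by $t_1,\dots,t_{n-1}$ and a central element $z$, with relations
$$z^2=t_i^2=1,\qquad t_it_{i+1}t_i=t_{i+1}t_it_{i+1},\qquad t_it_j=zt_jt_i\quad(|i-j|>1).$$
Thus $T/\langle z\rangle=S_n$. For $g\in T$, write $\bar g$ for its image in $S_n$, $|g|$ for the parity of $\bar g$, and $g(i)$ for $\bar g(i)$.

**Lemma 1.** *We have $z\neq1$, and the transpositions $s_{ij}$ have lifts $t_{ij}\in T$ such that*
$$t_{i,i+1}=t_i,\qquad t_{ji}=zt_{ij},\qquad g\,t_{ij}\,g^{-1}=z^{|g|}\,t_{g(i)g(j)}.\tag{1}$$

*Proof.* Let $\varepsilon_1,\dots,\varepsilon_n$ be an orthonormal basis of $\mathbb R^n$. In the Clifford algebra, $v_{ij}=(\varepsilon_i-\varepsilon_j)/\sqrt2$ satisfies $v_{ij}^2=1$ and $v_{ij}wv_{ij}=-s_{ij}(w)$ for $w\in\mathbb R^n$. Hence $z\mapsto-1$, $t_i\mapsto v_{i,i+1}$ defines a homomorphism $\rho$ on $T$; both sides of the braid relation go to $-v_{i,i+2}$. In particular $z\ne1$.

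We have $\rho(g)w\rho(g)^{-1}=(-1)^{|g|}\bar g(w)$. Conjugating $t_1$ therefore shows that the two lifts of $s_{ij}$ have images $\pm v_{ij}$. Let $t_{ij}$ be the lift with image $v_{ij}$. The two sides of each identity in (1) agree in $S_n$ and under $\rho$, so they are equal. ∎

Choose lifts $\hat\sigma\in T$ of all $\sigma\in S_n$, with $\hat1=1$ and $\hat s_{ij}=t_{ij}$ for $i<j$. The equation $\hat\sigma\hat\tau=\mu(\sigma,\tau)\widehat{\sigma\tau}$ defines the cocycle $\mu$ denoted $[1,z]$ in [BB].

### Braided doubles

A *braided double over $R$* is here an $R$-algebra $A$ for which multiplication gives a bijection
$$U^-\otimes_R\mathbb CT\otimes_RU^+\longrightarrow A.$$
The $U^\pm$ are required to be $R$-free graded subalgebras, generated by their degree-one parts $V^\pm$. The $V^\pm$ must be free of finite rank, stable under conjugation by $T$, and satisfy $[V^+,V^-]\subset\mathbb CT$.

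Such an algebra is presented by the relations of its three factors and the cross relations, since these bring every word to triangular form. So this is the notion used in [BB, §7.13]. A *morphism* is an algebra map that is the identity on $\mathbb CT$ and respects $V^-$ and $V^+$.

### The covering Cherednik algebra

The $R$-algebra $\widetilde H_{0,c}$ is generated by $\mathbb CT$ and $x_1,\dots,x_n,y_1,\dots,y_n$, subject to
$$g x_jg^{-1}=z^{|g|}x_{g(j)},\qquad gy_jg^{-1}=y_{g(j)}\qquad(g\in T),\tag{R1}$$
$$[y_m,x_j]=c\sum_{k\ne j}(\delta_{mk}-\delta_{mj})\,t_{kj},\tag{R2}$$
$$x_ix_j=zx_jx_i,\qquad y_iy_j=y_jy_i\qquad(i\ne j).\tag{R3}$$
It is enough to impose (R1) for $g=t_i$. Relation (R2) says that $[y_m,x_j]=ct_{mj}$ for $m\ne j$, and that $[y_j,x_j]=-c\sum_{k\ne j}t_{kj}$. Setting $z=1$ gives the defining presentation of $H_{0,c}$.

### The Heisenberg double and its extension

Let $Y$ and $Y^*$ have dual bases $e_s$ and $e_s^*$, indexed by the transpositions. For $s=s_{ij}$ with $i<j$, write $e_{ij}=-e_{ji}=e_s$ and $e^*_{ij}=-e^*_{ji}=e_s^*$. The group $S_n$ acts by permuting the indices $i,j$. Define braidings on $Y$ and $Y^*$ by
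$$\Psi(e_s\otimes v)=s(v)\otimes e_s,\qquad \Psi'(\phi\otimes e_s^*)=e_s^*\otimes s(\phi).$$
Their Nichols algebras $B^-$ and $B^+$ are the quotients of the tensor algebras by the kernels of the braided symmetrisers. There are no relations in degree one. The relations in degree two are $\ker(1+\Psi)$ and $\ker(1+\Psi')$.

The *braided Heisenberg double* $\mathcal H=\mathcal H_{Y_n}$ is generated by $B^-$, $\mathbb CS_n$ and $B^+$, subject to
$$\sigma v\sigma^{-1}=\sigma(v)\quad(v\in Y\oplus Y^*),\qquad [e_s^*,e_{s'}]=\delta_{ss'}\,s.\tag{2}$$
Multiplication $B^-\otimes\mathbb CS_n\otimes B^+\to\mathcal H$ is bijective [BB09, §5, Theorem 5.4].

Give $e_s$, $\sigma$ and $e_s^*$ the $S_n$-degrees $s$, $\sigma$ and $1$ respectively. The relations (2) are homogeneous, and both braidings preserve degree. Hence $\mathcal H=\bigoplus_\sigma\mathcal H_\sigma$ is $S_n$-graded. Its *cocycle extension* $\widetilde{\mathcal H}$ is $R\otimes\mathcal H$ with the $R$-bilinear product
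$$a\star b=\mu(\sigma,\tau)\,ab\qquad(a\in\mathcal H_\sigma,\ b\in\mathcal H_\tau).$$
Its subalgebra $R\otimes\mathbb CS_n$ is identified with $\mathbb CT$ by $\sigma\mapsto\hat\sigma$. Finally, put
$$\theta_j=-\sum_{k\ne j}e_{kj},\qquad \theta_j^*=-\sum_{k\ne j}e^*_{kj},\qquad \widetilde\theta_j=-\sum_{k<j}e_{kj}+z\sum_{k>j}e_{jk}.\tag{3}$$

**Theorem** ([BB, Theorem 10.8]).

**(a)** *The elements $x_1^{\alpha_1}\cdots x_n^{\alpha_n}\,\hat\sigma\,y_1^{\beta_1}\cdots y_n^{\beta_n}$, with $\alpha,\beta\in\mathbb Z_{\ge0}^n$ and $\sigma\in S_n$, form an $R$-basis of $\widetilde H_{0,c}$. Thus $\widetilde H_{0,c}$ is a braided double over $R$, with triangular decomposition*
$$\widetilde H_{0,c}\cong R[x_1,\dots,x_n]_z\otimes_R\mathbb CT\otimes_RR[y_1,\dots,y_n].$$
*The subscript $z$ indicates the relations $x_ix_j=zx_jx_i$ for $i\ne j$.*

**(b)** *There is a morphism of braided doubles over $R$*
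$$\widetilde f:\widetilde H_{0,c}\to\widetilde{\mathcal H},\qquad x_j\mapsto\widetilde\theta_j,\quad y_j\mapsto-c\,\theta_j^*,\quad \widetilde f|_T=\mathrm{id}.$$
*At $z=1$ it specialises to the morphism $f:H_{0,c}\to\mathcal H$ with $f(x_j)=\theta_j$ and $f(y_j)=-c\,\theta_j^*$. Thus $\widetilde H_{0,c}$ is an extension of $H_{0,c}$ by the cocycle $[1,z]$, covering $f$.*

## 3. The identity

**Lemma 2.** *Let $A$ be an algebra with a homomorphism $T\to A^\times$ sending $z$ to a central element, possibly $1$. Suppose that $d,X_1,\dots,X_n\in A$ satisfy*
$$gX_jg^{-1}=z^{|g|}X_{g(j)},\qquad [d,X_j]=\sum_{k\ne j}\lambda_{kj}\,t_{kj}$$
*for all $g\in T$ and all $j$, with scalars $\lambda_{kj}=-\lambda_{jk}$. Then $d$ commutes with $X_iX_j-zX_jX_i$ whenever $i\ne j$.*

*Proof.* Write $\{a,b\}=ab-zba$. By the Leibniz rule,
$$[d,\{X_i,X_j\}]=\sum_{k\ne i}\lambda_{ki}\{t_{ki},X_j\}+\sum_{k\ne j}\lambda_{kj}\{X_i,t_{kj}\}.$$
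The terms with $k\notin\{i,j\}$ vanish, since then $t_{ki}X_j=zX_jt_{ki}$ and $t_{kj}X_i=zX_it_{kj}$. For the two remaining terms, $zt_{ji}=t_{ij}$ gives
$$\{t_{ji},X_j\}=(X_i-X_j)\,t_{ij}=\{X_i,t_{ij}\}.$$
They cancel because $\lambda_{ji}+\lambda_{ij}=0$. ∎

## 4. Proof of (a)

The listed elements span. Indeed, the relations move each $x$ to the left and each $y$ to the right and put them in order. Every correction term from (R2) has fewer letters $x,y$, so induction applies. To prove independence, we construct a module.

Let $P=R[\xi_1,\dots,\xi_n]_z$. Its ordered monomials $\xi^\alpha$ form an $R$-basis: they span, and the rule $\xi^\alpha\xi^\beta=z^{\sum_{i>j}\alpha_i\beta_j}\xi^{\alpha+\beta}$ defines an associative product on the free module that satisfies the relations.

The group $T$ acts on $P$ by $\xi_j\mapsto z^{|g|}\xi_{g(j)}$, and $z\in T$ acts trivially. So we can form the crossed product $K=P\otimes_R\mathbb CT$. It has $R$-basis $\xi^\alpha\hat\sigma$, and in it $g\xi_jg^{-1}=z^{|g|}\xi_{g(j)}$.

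On $\mathbb C[\eta]=\mathbb C[\eta_1,\dots,\eta_n]$, consider the divided differences
$$\partial_{kj}p=\frac{p-s_{kj}(p)}{\eta_k-\eta_j}.$$
Directly from this formula,
$$\sigma\,\partial_{kj}\,\sigma^{-1}=\partial_{\sigma(k)\sigma(j)},\qquad \partial_{kj}(p\eta_m)-(\partial_{kj}p)\,\eta_m=(\delta_{mk}-\delta_{mj})\,s_{kj}(p).$$

Define $R$-linear operators on $M=K\otimes\mathbb C[\eta]$, written on the right and composed from left to right:
$$
\begin{aligned}
(a\otimes p)\,g&=ag\otimes\bar g^{-1}(p),\\
(a\otimes p)\,y_m&=a\otimes p\eta_m,\\
(a\otimes p)\,x_j&=a\xi_j\otimes p+c\sum_{k\ne j}a\,t_{kj}\otimes\partial_{kj}p .
\end{aligned}
$$
The first line is a right action of $T$. We check the three relations.

**(R1)** is clear for $y_j$. For $x_j$, equation (1) gives
$$(a\otimes p)\,gx_jg^{-1}=a\,g\xi_jg^{-1}\otimes p+c\sum_{k\ne j}a\,gt_{kj}g^{-1}\otimes\partial_{g(k)g(j)}p=z^{|g|}(a\otimes p)\,x_{g(j)}.$$

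**(R2)** holds because
$$(a\otimes p)\,[y_m,x_j]=c\sum_{k\ne j}(\delta_{mk}-\delta_{mj})\;a\,t_{kj}\otimes s_{kj}(p),$$
and $a\,t_{kj}\otimes s_{kj}(p)=(a\otimes p)\,t_{kj}$.

**(R3)** is clear for the $y_j$. Put $u=x_ix_j-zx_jx_i$, where $i\ne j$. By Lemma 2 with $d=y_m$ and $\lambda_{kj}=c(\delta_{mk}-\delta_{mj})$, the operator $u$ commutes with every $y_m$. It kills $K\otimes1$, because $(a\otimes1)x_j=a\xi_j\otimes1$. The operators $y_m$ generate $M$ from $K\otimes1$, so $u=0$.

Thus $M$ is a right $\widetilde H_{0,c}$-module. In it,
$$(1\otimes1)\,x^\alpha\hat\sigma y^\beta=\xi^\alpha\hat\sigma\otimes\eta^\beta .$$
These vectors form an $R$-basis of $M$, so the elements $x^\alpha\hat\sigma y^\beta$ are $R$-independent. The remaining conditions for a braided double are given by (R1) and (R2). ∎

## 5. Proof of (b)

**Lemma 3.** *In $\mathcal H$, a quadratic element of $B^-$ that commutes with $Y^*$ is zero. So is a quadratic element of $B^+$ that commutes with $Y$.*

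*Proof.* For $v,w\in Y$ and $\phi,\psi\in Y^*$, the relations (2) give
$$
\begin{aligned}
{}[e_s^*,vw]&=\bigl(\langle e_s^*,w\rangle v+\langle e_s^*,v\rangle s(w)\bigr)\,s=\bigl((1\otimes e_s^*)(1+\Psi)(v\otimes w)\bigr)\,s,\\
[\phi\psi,e_s]&=s\,\bigl(\langle\phi,e_s\rangle\psi+\langle\psi,e_s\rangle s(\phi)\bigr)=s\,\bigl((e_s\otimes1)(1+\Psi')(\phi\otimes\psi)\bigr).
\end{aligned}
$$
Here $1\otimes e_s^*$ and $e_s\otimes1$ denote contractions. If the commutators of a quadratic element vanish for all $s$, a tensor representing it therefore lies in $\ker(1+\Psi)$, or in $\ker(1+\Psi')$. These are the quadratic relations of $B^-$ and $B^+$. ∎

**The target is a braided double.** On $S_n$-homogeneous elements, $\star$ differs from the product of $\mathcal H$ by a power of $z$. Hence $R\otimes B^-$ and $R\otimes B^+$ are $R$-free subalgebras generated in degree one. If $b$ and $b'$ run over monomial bases of $B^-$ and $B^+$, then the elements $b\star\sigma\star b'$ form an $R$-basis of $\widetilde{\mathcal H}$. The conditions on the degree-one parts follow from (2).

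**A model of the target.** The $R$-linear map given by $a\mapsto a\otimes\hat\sigma$ for $a\in\mathcal H_\sigma$ is multiplicative, by the definition of $\mu$. It identifies $\widetilde{\mathcal H}$ with a subalgebra of an ordinary tensor product:
$$\widetilde{\mathcal H}=\bigoplus_{g\in T}\mathcal H_{\bar g}\otimes g\ \subset\ \mathcal H\otimes\mathbb CT.\tag{4}$$
In this model $g\in T$ becomes $\bar g\otimes g$, and $\phi\in Y^*$ becomes $\phi\otimes1$. Since $e_{jk}\otimes zt_{jk}=-e_{kj}\otimes t_{kj}$, the two sums defining $\widetilde\theta_j$ in (3) merge into one:
$$\widetilde\theta_j=-\sum_{k\ne j}e_{kj}\otimes t_{kj}.\tag{5}$$
We now check the three relations for the elements $\widetilde\theta_j$ and $-c\theta_j^*$.

**(R1)** is immediate from (1), (3) and (5).

**(R2).** For every $\phi\in Y^*$, equations (2) and (5) give
$$[\phi,\widetilde\theta_j]=-\sum_{k\ne j}\langle\phi,e_{kj}\rangle\,(s_{kj}\otimes t_{kj}),\tag{6}$$
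and $s_{kj}\otimes t_{kj}$ is the element $t_{kj}$ of $\widetilde{\mathcal H}$. Since $\langle\theta_m^*,e_{kj}\rangle=\delta_{mk}-\delta_{mj}$, taking $\phi=-c\theta_m^*$ gives (R2).

**(R3).** Let $i\ne j$. The coefficients in (6) are antisymmetric in $k$ and $j$. By Lemma 2, the element $u=\widetilde\theta_i\widetilde\theta_j-z\widetilde\theta_j\widetilde\theta_i$ commutes with $Y^*\otimes1$. Write $u=\sum_{g\in T}u_g\otimes g$. Each $u_g$ is a quadratic element of $B^-$ commuting with $Y^*$, so $u=0$ by Lemma 3.

Similarly, for $v\in Y$ we have in $\mathcal H$
$$[v,\theta_j^*]=\sum_{k\ne j}\langle e_{kj}^*,v\rangle\,s_{kj}.$$
Apply Lemma 2 with $A=\mathcal H$ and the homomorphism $T\to S_n$, so that $z\mapsto1$. It shows that $[\theta_i^*,\theta_j^*]$ commutes with $Y$. This commutator is therefore zero by Lemma 3.

So $\widetilde f$ is a well-defined algebra map. It is the identity on $\mathbb CT$ and respects the degree-one parts, so it is a morphism of braided doubles. Setting $z=1$ turns $\widetilde H_{0,c}$ into $H_{0,c}$, $\widetilde{\mathcal H}$ into $\mathcal H$, and $\widetilde\theta_j$ into $\theta_j$. Hence $f$ is well defined and $\widetilde f$ covers it. ∎

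## 6. Comparison with the conventions of [BB]

Nothing in this section is used in the proof.

**The misprint.** Relation (vi) of [BB, Definition 10.7] reads $t_ix_i=x_{i+1}t_i$, whereas (R1) gives $t_ix_i=zx_{i+1}t_i$. All the other relations agree with ours.

With the printed relation, conjugating $[y_2,x_1]=czt_1$ by $t_1$ gives $[y_1,x_2]=czt_1$. But $[y_1,x_2]=ct_1$ is also a relation. Hence $c(1-z)=0$, which contradicts (a) when $c\neq0$.

The factor $z$ is the intended one. By (5), the elements $\widetilde\theta_j$ of [BB] satisfy $t_i\widetilde\theta_i=z\widetilde\theta_{i+1}t_i$. Also, at $z=-1$ the relations (R1)–(R3) are exactly Wang's [W, §3.2].

**The negative half of the target.** In [BB], the subalgebra $R\otimes B^-$ of $\widetilde{\mathcal H}$ is also described as a Nichols algebra $\mathcal B(RX_n,q_z)$ over $R$. The model (4) recovers this description.

The degree-one part $\widetilde Y$ has $R$-basis $e_{ij}\otimes t_{ij}$, for $i<j$. By (1), a transposition $\sigma$ sends this vector to a multiple of the basis vector indexed by $\{\sigma(i),\sigma(j)\}$. The multiple is $z$ if $\sigma(i)<\sigma(j)$, and $-1$ otherwise. This is the function $q_z$ of [BB].

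Multiplying the group factors identifies the $m$-th tensor power of $\widetilde Y$ over $R$ with $\bigoplus_g(Y^{\otimes m})_{\bar g}\otimes g$. Since $(ghg^{-1})g=gh$, the braid operators of $\widetilde Y$ become those of $Y$ tensored with the identity. The kernels of the symmetrisers therefore correspond, which gives the description in [BB].

## References

**[BB]** Y. Bazlov and A. Berenstein, *Cocycle twists and extensions of braided doubles*, arXiv:1211.5279.

**[BB09]** Y. Bazlov and A. Berenstein, *Braided doubles and rational Cherednik algebras*, Adv. Math. 220 (2009), 1466–1530.

**[EG]** P. Etingof and V. Ginzburg, *Symplectic reflection algebras, Calogero–Moser space, and deformed Harish-Chandra homomorphism*, Invent. Math. 147 (2002), 243–348.

**[EM]** P. Etingof and X. Ma, *Lecture notes on Cherednik algebras*, arXiv:1001.0432.

**[FK]** S. Fomin and A. N. Kirillov, *Quadratic algebras, Dunkl elements, and Schubert calculus*, in Advances in Geometry, Progr. Math. 172, Birkhäuser, 1999.

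**[KW]** T. Khongsap and W. Wang, *Hecke–Clifford algebras and spin Hecke algebras II: the rational double affine type*, arXiv:0710.5877.

**[M]** S. Majid, *Noncommutative differentials and Yang–Mills on permutation groups $S_N$*, in Hopf Algebras in Noncommutative Geometry and Physics, Dekker, 2005.

**[N]** D. Naidu, *Twisted quantum Drinfeld Hecke algebras*, arXiv:1208.1671.

**[V]** L. Vendramin, *Nichols algebras associated to the transpositions of the symmetric group are twist-equivalent*, arXiv:1011.5267.

**[W]** W. Wang, *Double affine Hecke algebras for the spin symmetric group*, arXiv:math/0608074.
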